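# A short proof of the Cho–Choi–Park bound on independent domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Choi and Park proved that for $k\ge3$, every connected $k$-regular graph $G\ne K_{k,k}$ on $n$ vertices has an independent dominating set of size at most $\frac{k-1}{2k-1}n$. We give a short, self-contained proof of a more general inequality for graphs of maximum degree at most $k$. The method also shows that no regular graph attains the bound when $k\ge5$.

## 1. Introduction

Graphs are finite and simple. The *independent domination number* $i(G)$ is the least size of an independent dominating set of $G$. Rosenfeld [7] proved that $i(G)\le n/2$ for every $n$-vertex regular graph of positive degree. The complete bipartite graph $K_{k,k}$ attains this bound, and excluding it gives a better one.

**Theorem A** (Cho, Choi and Park [3]). *Let $k\ge3$. If $G\neq K_{k,k}$ is a connected $k$-regular graph on $n$ vertices, then $i(G)\le\frac{k-1}{2k-1}n$.*

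The case $k=3$ is due to Lam, Shiu and Sun [6]. The case $k=4$ answered a question of Goddard, Henning, Lyle and Southey [5]. The bound is attained for $k=3$ and $k=4$, and [3] leaves open whether it is attained for $k\ge5$.

For connected cubic graphs other than $K_{3,3}$ and the pentagonal prism, a preprint of Brešar, Dravec and Henning [1] gives the stronger bound $3n/8$ by a much longer argument, extending [4]. For general $k$, Theorem A is the bound used in recent work [2], and I know of no proof other than that of [3].

That proof quotes [6] for $k=3$. For $k\ge4$, it selects a minimum independent dominating set by two further extremal conditions. It then analyses copies of $K_{k-1,k}$ through a series of exchange arguments and applies five discharging rules.

### What is new

We prove a stronger statement that is suitable for induction.

**Theorem B.** *Let $k\ge3$. If $G$ has $n$ vertices, $m$ edges, maximum degree at most $k$, and no subgraph $K_{k,k}$, then*
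$$m\le\left(k-\tfrac12\right)\bigl(n-i(G)\bigr).$$

A connected $k$-regular graph that contains $K_{k,k}$ equals $K_{k,k}$. So Theorem A follows by putting $m=kn/2$.

For $k\ge4$, induction eliminates $K_{k-1,k}$ before any dominating set is chosen. After that, an arbitrary minimum independent dominating set and a single averaging rule finish the proof. This is all done in Section 2.

Section 3 settles $k=3$, so the theorem of [6] is reproved rather than assumed. Section 4, which is not needed for Theorems A and B, settles the question of equality.

**Theorem C.** *For $k\ge5$, the inequality in Theorem A is strict.*

No external result is used, but some ideas are borrowed. Relaxing regularity to permit induction is a familiar device, used for example in [4] and [3, Section 4]. The exchange observation (2) below, and the idea of charging along inclusions of neighbourhoods, come from [3], whose count was inspired by [6]. Our tie-break for $k=3$ is a variant of the first extremal condition of [3].

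### Notation

For a vertex set $X$, let $N(X)=\bigcup_{x\in X}N(x)$, and let $e(X)$ be the number of edges with both ends in $X$. An edge *meets* $X$ if it has at least one end in $X$.

A *cell* is a subgraph $K_{k-1,k}$. We write it as $(T,U)$, with *small side* $T$ of size $k-1$ and *large side* $U$ of size $k$. Since degrees are at most $k$, each vertex of $T$ has neighbourhood exactly $U$, and each vertex of $U$ has at most one neighbour outside $T$. An *exit* of the cell is an edge $uy$ with $u\in U$ and $y\notin T\cup U$. We call $y$ its *outer end*.

## 2. Proof of Theorem B for $k\ge4$

In this section and the next, $k\ge3$ and $G$ is a counterexample to Theorem B with as few vertices as possible.

**Lemma 1.** *For every nonempty independent set $S$, more than $(k-\frac12)|N(S)|$ edges meet $N(S)$. Consequently,*
$$2e(N(S))<|N(S)|\le k|S|.\tag{1}$$

*Proof.* Let $H=G-(S\cup N(S))$. Adding $S$ to an independent dominating set of $H$ gives one of $G$, so $i(G)\le i(H)+|S|$. Theorem B holds for $H$ and fails for $G$, so
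$$|E(H)|\le\left(k-\tfrac12\right)\bigl(n-|N(S)|-i(G)\bigr)<m-\left(k-\tfrac12\right)|N(S)|.$$
The edges of $G$ not in $H$ are exactly those meeting $N(S)$, which proves the first assertion. There are at most $k|N(S)|-e(N(S))$ such edges, which gives (1). ∎

**Lemma 2.** *In every cell $(T,U)$, the set $U$ is independent, and the exits form a matching with more than $k/2$ edges. If $k\ge4$, there is no cell.*

*Proof.* If $u,u'\in U$ were adjacent, then $N(u)$ would span the $k-1$ edges from $u'$ to $T$, contrary to (1). So $U$ is independent.

Let $u_1y_1,\dots,u_ry_r$ be the exits; the vertices $u_j\in U$ are distinct. Exactly $k(k-1)+r$ edges meet $U$, and $U=N(t)$ for $t\in T$. Thus $r>k/2$ by Lemma 1.

Suppose that two outer ends coincide, say $y_1=y_2$. As $G$ has no $K_{k,k}$, some $u\in U$ is not adjacent to $y_1$. Then $N(\{u,y_1\})$ contains $T\cup\{u_1,u_2\}$, which spans $2(k-1)\ge k$ edges, contrary to (1). So the exits form a matching.

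Now let $k\ge4$, so that $r\ge3$.

- If $y_1,y_2,y_3$ form a triangle, take $S=\{y_1,u_2\}$. Then $N(S)$ contains $T\cup\{u_1,y_2,y_3\}$, which spans $k$ edges.
- Otherwise we may assume that $y_1$ and $y_2$ are nonadjacent. Take $S=\{y_1,y_2,u_3\}$. Then $N(S)$ contains $T\cup\{u_1,u_2\}$, which spans $2(k-1)\ge 3k/2$ edges.

In both cases $S$ is independent and violates (1). ∎

Let $I$ be any minimum independent dominating set, and put $J=V(G)\setminus I$. The *trace* of $v\in J$ is the nonempty set $D(v)=N(v)\cap I$.

**Lemma 3.** *There is a cell $(T,U)$. Moreover, it can be chosen so that either*

*(a) $T\subseteq I$, and exactly $k-1$ vertices of $U$ have trace $T$; or*

*(b) $U\subseteq I$, and the cell has an exit $xw$ with $x\in U$ and $D(w)=\{x\}$.*

The alternatives (a) and (b) are needed only for $k=3$.

*Proof.* For $v,w\in J$, say that $w$ is *below* $v$, and $v$ is *above* $w$, if $D(w)\subseteq D(v)$. We allow $w=v$. First,
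$$\text{every } v\in J \text{ has at least } |D(v)| \text{ vertices below it.}\tag{2}$$
Indeed, extend $\{v\}$ to a maximal independent subset $M$ of the vertices below $v$. Then $(I\setminus D(v))\cup M$ is independent and dominating, so $|M|\ge|D(v)|$.

Call $v\in J$ *full* if $|D(v)|=k$, and *minimal* if no trace is a proper subset of $D(v)$. Every vertex of $J$ is above a minimal one. By (2), if $w$ is minimal, then at least $|D(w)|$ vertices have trace $D(w)$. In particular, no minimal vertex is full, since $G$ has no $K_{k,k}$.

Give each $v\in J$ the charge $|D(v)|$. Since $I$ is independent and $G$ is a counterexample, the total charge is
$$\sum_{x\in I}\deg x\ \ge\ 2m-k|J|\ >\ (k-1)|J|.$$
Apply one rule:

> Each full vertex gives away one unit, shared equally among the minimal vertices below it.

Some vertex $w$ ends with charge greater than $k-1$, and it must be minimal. Put $d=|D(w)|\le k-1$, and let $f\ge1$ be the number of full vertices above $w$. Fix $x\in D(w)$. It is adjacent to these $f$ vertices and to at least $d$ vertices with trace $D(w)$, so $d+f\le k$. The final charge of $w$ is at most $d+f$. Hence $d+f=k$, and $w$ received more than $f-1$.

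If $f=1$, then $d=k-1$, and $(D(w),N(x))$ is a cell satisfying (a).

If $f\ge2$, then $f-1\ge f/2$, so some full vertex $v$ gave $w$ more than $\frac12$. Thus $w$ is the only minimal vertex below $v$. This forces $d=1$, so $D(w)=\{x\}$ and $f=k-1$. Every vertex below $v$ is above $w$, and hence adjacent to $x$. By (2), the vertices below $v$ are therefore exactly the $k$ neighbours of $x$. So the $k-1$ full neighbours of $x$ all have trace $D(v)$. Together with $D(v)$, they form a cell satisfying (b). ∎

For $k\ge4$, Lemmas 2 and 3 contradict each other. **This proves Theorems B and A for $k\ge4$.**

## 3. The case $k=3$

Now let $k=3$. We show that the cells are well separated, and then choose $I$ to avoid both outcomes of Lemma 3.

**Lemma 4.** *No vertex lies in both a small side and a large side. The outer end of an exit lies in no cell.*

*Proof.* A vertex in a small side has degree $3$ and has a *twin*, that is, another vertex with the same neighbourhood. Let $uy$ be an exit of $(T,U)$, with $u\in U$. A twin of $u$ would be a second neighbour of $y$ in $U$. A twin of $y$ would lie in $T$, giving $N(y)=U$. Both are impossible because the exits form a matching.

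So neither end of an exit lies in a small side. Every vertex of degree $3$ in a large side is an end of an exit, which proves the first assertion.

It remains to exclude an exit $u_1v_1$ of $(T,U)$ whose outer end $v_1$ lies in the large side of a cell $(T',U')$. Such an edge is an exit of both cells. Also $T\cap T'=\emptyset$, since $U\ne U'$.

By Lemma 2, each cell has a second exit. Choose a second exit $u_2y$ of $(T,U)$, with $u_2\in U$. Then choose a second exit $v_2z$ of $(T',U')$, with $v_2\in U'$, taking $z=y$ if possible. Let $v_3$ be the remaining vertex of $U'$.

By this choice and the matching property, $v_3$ is adjacent to neither $y$ nor $z$, and $v_1\notin\{y,z\}$. None of $u_1,u_2,v_1,v_2,v_3,y,z$ lies in $T\cup T'$. Since $N(u_1)=T\cup\{v_1\}$ and $N(v_2)=T'\cup\{z\}$, the set $S$ in each of the following cases is independent.

- If $y$ and $z$ are equal or nonadjacent, take $S=\{u_1,y,z,v_3\}$. Then $|N(S)|\le12$, and $N(S)$ spans the six edges from $u_2$ to $T$ and from $v_1,v_2$ to $T'$.
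- If $y$ and $z$ are adjacent, take $S=\{u_1,y,v_2\}$. Then $N(S)=N(u_1)\cup N(y)\cup T'$ has at most $8$ vertices. It spans the four edges from $u_2$ to $T$ and from $v_1$ to $T'$.

Both cases contradict (1). ∎

Give weight $2$ to vertices in small sides, weight $1$ to vertices in large sides, and weight $0$ to all others. Among the minimum independent dominating sets, choose $I$ of least weight, and apply Lemma 3.

In case (a), replace $T$ by the two vertices of $U$ with trace $T$. They are nonadjacent and dominate $T$, and the third vertex of $U$ has a neighbour in $I\setminus T$.

In case (b), replace $x$ by $w$. Then $w$ dominates $x$, and $U\setminus\{x\}$ still dominates $T$.

Either replacement gives an independent dominating set of the same size. By Lemma 4, the weight drops by $2$ in case (a) and by $1$ in case (b). This contradiction **completes the proof of Theorems B and A.** ∎

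## 4. Equality is impossible for $k\ge5$

*Proof of Theorem C.* Suppose that $k\ge5$ and $G$ attains equality in Theorem A. Then $m=(k-\frac12)(n-i(G))$. The proof of Lemma 1, with Theorem B applied to $H$, now gives
$$2e(N(S))\le|N(S)|\tag{3}$$
for every independent set $S$.

The proof of Lemma 2 still excludes cells. Regularity gives $r=k$ once $U$ is independent. The four sets $S$ that contradicted (1) there satisfy, in order,

| $e(N(S))$ is at least | $k-1$ | $2k-2$ | $k$ | $2k-2$ |
|---|---|---|---|---|
| $\lvert N(S)\rvert$ is at most | $k$ | $2k$ | $2k-1$ | $3k$ |

For the third set, we use that $y_2$ is a common neighbour of $y_1$ and $u_2$. Since $k\ge5$, all four violate (3).

Now distribute charge as in Lemma 3. That proof shows that a final charge greater than $k-1$ produces a cell. The total charge is $k|I|=(k-1)|J|$, so every final charge is exactly $k-1$.

We claim that for each minimal vertex $w$ there is a set $A_w\subseteq I$ of size at least $k-1$ that is the trace of at least $k-2$ vertices and satisfies
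$$D(z)\subseteq A_w\iff D(w)\subseteq D(z)\qquad\text{for all }z\in J.\tag{4}$$

Put $d=|D(w)|$. If no full vertex is above $w$, then $d=k-1$, and $A_w=D(w)$ works.

Otherwise $w$ receives $k-1-d\ge1$ from at most $k-d$ full vertices. So some full vertex $v$ gives it a share of at least $1-\frac1{k-d}\ge\frac12$. This share is at most $1/d$, so $d\le2$. Hence $k-d\ge3$, and the share exceeds $\frac12$. As in Lemma 3, $D(w)=\{x\}$ for some $x$, and the vertices below $v$ are exactly the neighbours of $x$. At least $k-2$ of them are full, because $w$ receives $k-2$. Thus $A_w=D(v)$ works, proving the claim.

Distinct sets $A_w$ are disjoint, since a common vertex would have degree at least $2(k-2)>k$. By (4), every trace lies in one of these sets.

Fix a minimal vertex $w$ and a vertex $x\in D(w)$. Every vertex with a neighbour in $A_w$ has its whole trace in $A_w$, and so is adjacent to $x$ by (4). By regularity, all vertices of $A_w$ have neighbourhood $N(x)$. Since $|A_w|\ge k-1$, this gives a cell, a contradiction. ∎

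Theorem C concerns attainment only. We do not determine the best constant for any $k\ge5$.
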